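\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tA}{\widetilde A}
\newcommand{\tD}{\widetilde D}

\begin{document}

\title[On the number of generalized Eckardt points]{On the number of generalized Eckardt points on del Pezzo surfaces of degree 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, the largest possible number of generalized Eckardt points on a del Pezzo surface of degree 1. It is 15, 2, 144 and 84 in characteristic 2, 3, 5 and 19, respectively, and 24 in all other characteristics, including zero. This answers a question of Desjardins, Fu, Isham and Winter. Outside characteristics 2, 3 and 5, we also give equations for all surfaces containing such a point.
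\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. A del Pezzo surface over $k$ is a smooth projective surface $X$ with ample anticanonical class, and its degree is $K_X^2$. In degree 3, 2 and 1, such a surface carries 27, 56 and 240 exceptional curves, respectively.

At most three lines of a smooth cubic surface pass through one point, and the points where this happens are the classical Eckardt points. In degree 2, the corresponding bound is four. In degree 1, van Luijk and Winter \cite{vLW} proved that a point lies on at most 16 exceptional curves if $p=2$, on at most 12 if $p=3$, and on at most 10 otherwise. A point attaining the bound is called a \emph{generalized Eckardt point}. A cubic surface has at most 45 Eckardt points if $p=2$ and at most 18 otherwise, and a surface of degree 2 has at most 126 generalized Eckardt points, cf.\ \cite[\S 1]{DFIW}. Desjardins, Fu, Isham and Winter raised the remaining case \cite[Question 1.1]{DFIW}.

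\begin{question}\label{question}
What is the largest number of generalized Eckardt points on a del Pezzo surface of degree 1?
\end{question}

Let us review what is known. Surfaces with a generalized Eckardt point were constructed by Salgado and van Luijk \cite[Example 4.1]{SvL} and in \cite{vLW,DFIW}. Desjardins and Winter \cite{DW} showed that a point on at least nine exceptional curves is torsion on the anticanonical curve through it. Building on \cite{WvL}, the authors of \cite{DFIW} narrowed down the intersection graphs of ten concurrent exceptional curves to nine candidates for $p\neq2$, and to seven for $p=0$. Surfaces with many generalized Eckardt points were found in two small characteristics: Martin and Wagener \cite[Remark 1.6]{MW} exhibited 144 of them on a surface with $p=5$, and Karras \cite[\S 2.1]{Karras} found a surface with exactly 15 for $p=2$.

We answer Question \ref{question} for all $p$. Write $N(X)$ for the number of generalized Eckardt points on $X$. In all equations, the variables $s,t,x,y$ have weights $1,1,2,3$.

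\begin{theo}\label{main1}
Let $X$ be a del Pezzo surface of degree $1$ over $k$.
\begin{enumerate}
\item If $p=2$, then $N(X)\in\{0,1,15\}$, and all three values occur.
\item If $p=3$, then $N(X)\in\{0,2\}$, and both values occur.
\item If $p\neq2,3$, then $N(X)\leq24$, unless $p\in\{5,19\}$ and $X$ is isomorphic to
\[X_{\rm oct}\colon\ y^2=x^3+st(s^4+t^4).\]
We have $N(X_{\rm oct})=144$ for $p=5$ and $N(X_{\rm oct})=84$ for $p=19$.
\item If $p\neq2,3,5$, then the surface $y^2=x^3+s^6+st^5$ has exactly $24$ generalized Eckardt points.
\end{enumerate}
\end{theo}

The answer to Question \ref{question} is therefore the following.
\begin{center}
\begin{tabular}{lccccc}
\toprule
$p$ & $2$ & $3$ & $5$ & $19$ & all others\\
\midrule
$\max N(X)$ & $15$ & $2$ & $144$ & $84$ & $24$\\
\bottomrule
\end{tabular}
\end{center}
In particular, the examples of Karras and of Martin and Wagener are optimal.

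The reason behind these bounds is that every generalized Eckardt point forces the surface to have an automorphism. In the next theorem, we record a set of concurrent exceptional curves by the diagram in which two curves $E,E'$ are joined by $E\cdot E'-1$ edges. The origin of the group law on an anticanonical curve is the base point of $|-K_X|$.

\begin{theo}\label{main2}
Suppose that $p\neq2,3$. Let $P$ be a generalized Eckardt point on a del Pezzo surface $X$ of degree $1$, and let $C$ be the anticanonical curve through $P$. Then $P$ has order $d=2$, $3$ or $5$ on $C$, and the diagram of the ten curves through $P$ is $5\tA_1$, $3\tA_2+A_1$ or $2\tA_4$, respectively. Moreover, $X$ has an automorphism of order $d$ that fixes $C$ pointwise.

If also $p\neq5$, the surfaces with a generalized Eckardt point of order $d$ are, up to isomorphism, the smooth surfaces of the following form:
\begin{align*}
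d=2\colon\quad& y^2=x^3+(a_1s^2+a_2t^2)x^2+(a_3s^4+a_4s^2t^2+a_5t^4)x+s^2t^4,\\
d=3\colon\quad& y^2+a_1sxy+(a_2s^3+t^3)y=x^3+a_3st^3x,\\
d=5\colon\quad& y^2=x^3+a_1s^4x+a_2s^6+st^5.
\end{align*}
These families have $4$, $2$ and $1$ moduli, respectively.
\end{theo}

\begin{rema}
Thus exactly three of the seven candidates of \cite{DFIW} occur in characteristic zero. Furthermore, for $p\neq2,3,5$, having a generalized Eckardt point is a condition of codimension four on the eight-dimensional moduli space. This gives an answer to \cite[Question 1.2]{DFIW}, which asks how likely such points are.
\end{rema}

\begin{rema}
Theorem \ref{main2} is an analogue of the classical correspondence between Eckardt points and reflections of cubic surfaces, cf.\ \cite[Chapter 9]{Dol} and \cite{DD}. Linear relations between the classes of concurrent curves were already used in \cite{DW} to produce torsion points. Our argument recovers the upper bounds of \cite{vLW} along the way, and it needs no computer calculations.
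\end{rema}

In \S\ref{sec:found}, we collect the facts about anticanonical curves, automorphisms and equations that we need. Both theorems are proved in \S\ref{sec:count}, following the plan given in \S\ref{sec:plan}. We close with two questions that remain open.

\section{Foundations on anticanonical curves}\label{sec:found}

From now on, $X$ is a del Pezzo surface of degree 1 over $k$. Our general references are \cite{Dem} and \cite[Chapter 8]{Dol} for del Pezzo surfaces, and \cite[Chapter 4]{CS} for root lattices and their duals.

\subsection{Roots and fibres}

The pencil $|-K_X|$ has a single base point $O$. Its members are integral curves of arithmetic genus one that are smooth at $O$. We call them \emph{fibres}. Every point other than $O$ lies on exactly one fibre.

We identify the smooth locus of a fibre $C$ with $\Pic^0(C)$ by $P\mapsto\cO_C(P-O)$. This group is an elliptic curve, $k^\times$ or $(k,+)$, according to whether $C$ is smooth, nodal or cuspidal. Hence, for every prime $\ell$,
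\begin{equation}\label{eq:torsion}
|\Pic^0(C)[\ell]|>\ell^2\quad\Longrightarrow\quad \ell=p,\ \ C\text{ is cuspidal, and } p\cdot\Pic^0(C)=0.
\end{equation}

Let $\Lambda=K_X^\perp\subset\Pic(X)$, and let $\langle\cdot,\cdot\rangle$ be the negative of the intersection form. Then $\Pic(X)=\bZ K_X\oplus\Lambda$, and $\Lambda$ is the even unimodular lattice $E_8$. Its isometry group is the Weyl group $W$, and $\Aut(X)$ acts faithfully on $\Lambda$. We call $\langle v,v\rangle$ the norm of $v$, and the vectors of norm two are the roots. For each root $r$, the class $r-K_X$ contains a unique exceptional curve $E_r$. All exceptional curves arise in this way, and
\[E_r\cdot E_{r'}=1-\langle r,r'\rangle.\]
Restriction to a fibre $C$ defines a homomorphism $\theta_C\colon\Lambda\to\Pic^0(C)$.

\begin{lem}\label{lem:theta}
For every root $r$, the curve $E_r$ meets $C$ in the single point $\theta_C(r)$, and $\theta_C(r)\neq0$.
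\end{lem}

\begin{proof}
Since $E_r\cdot C=1$, the intersection is one smooth point of $C$. It equals $\theta_C(r)$ because $-K_X$ restricts to $\cO_C(O)$. If $E_r$ contained $O$, the fibre through any other point of $E_r$ would meet $E_r$ twice.
\end{proof}

\subsection{Automorphisms fixing a fibre}

For a fibre $C$, let $I_C\subset\Aut(X)$ be the group of automorphisms that fix $C$ pointwise. We call $C$ a \emph{mirror} if $I_C\neq1$. The following is a special case of the well-known Torelli theorem for blow-ups of points on a cubic curve, cf.\ \cite{Har,McM}. We include a proof that is valid in all characteristics.

\begin{lem}\label{lem:torelli}
\leavevmode
\begin{enumerate}
\item The action on $\Lambda$ identifies $I_C$ with $\{w\in W\mid\theta_C\circ w=\theta_C\}$.
\item Let $C$ be an integral plane cubic, and let $\theta\colon E_8\to\Pic^0(C)$ be a homomorphism with no root in its kernel. Then $C$ is a fibre of a del Pezzo surface of degree $1$ with $\theta_C=\theta$.
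\end{enumerate}
\end{lem}

\begin{proof}
(1) Elements of $I_C$ clearly preserve $\theta_C$. Conversely, suppose that $\theta_C\circ w=\theta_C$, and extend $w$ to $\Pic(X)$ by fixing $K_X$. Then $w(D)|_C\cong D|_C$ for every class $D$.

Choose a blow-down $\pi\colon X\to\bP^2$ with exceptional classes $e_1,\dots,e_8$ and line class $h$. The classes $w(e_i)$ are those of eight disjoint exceptional curves. They define a second blow-down $\pi'\colon X\to\bP^2$, with line class $w(h)$. Both maps embed $C$ as a plane cubic, by the complete linear system of $h|_C\cong w(h)|_C$. After a change of coordinates we may therefore assume that $\pi|_C=\pi'|_C$. The curves in the classes $e_i$ and $w(e_i)$ meet $C$ in linearly equivalent points, hence in the same point. So $\pi$ and $\pi'$ blow up the same ordered set of eight points. Thus $\pi'^{-1}\circ\pi$ is an automorphism that induces $w$ and fixes $C$ pointwise.

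(2) Write $\bZ K\oplus E_8=\bZ h\oplus\bigoplus\bZ e_i$ with $-K=3h-\sum e_i$. Extend $\theta$ to this lattice by sending $-K$ to any line bundle of degree one. Embed $C$ in $\bP^2$ by $\theta(h)$, and write $\theta(e_i)=\cO_C(P_i)$ with smooth points $P_i$.

If two of these points coincided, or three lay on a line, or six on a conic, or all eight on a cubic singular at one of them, then, after renumbering, $\theta$ would kill one of the roots
\[e_1-e_2,\quad h-e_1-e_2-e_3,\quad 2h-e_1-\dots-e_6,\quad 3h-2e_1-e_2-\dots-e_8.\]
So the points are in general position, and their blow-up is the required surface.
\end{proof}

\begin{lem}\label{lem:aut}
\leavevmode
\begin{enumerate}
\item A subgroup of $I_C$ whose order is invertible in $k$ is cyclic.
\item An automorphism that preserves every fibre and some exceptional curve is trivial.
\item At most six fibres are cuspidal.
\end{enumerate}
\end{lem}

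\begin{proof}
A group as in (1) acts faithfully and semisimply on the tangent plane at $O$, and trivially on the tangent line to $C$. It therefore embeds in $k^\times$.

Blowing up $O$ gives a genus one fibration with a zero section. All its fibres are integral, so the kernel of restriction to the generic fibre is generated by the fibre class. Hence $\Lambda$ injects into the group of sections, and every $E_r$ is a section of infinite order. In particular, the fibration is elliptic and not quasi-elliptic. An automorphism as in (2) acts on the generic fibre as a group automorphism fixing a point of infinite order, so it is trivial. Finally, the discriminant has degree 12 and vanishes at least twice at each cuspidal fibre, which gives (3).
\end{proof}

\subsection{Equations}\label{sec:eq}

In this subsection $p\neq2,3$. Then $X$ has an equation
\begin{equation}\label{eq:W}
y^2=x^3+f_4(s,t)\,x+f_6(s,t)
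\end{equation}
with binary forms $f_i$ of degree $i$. The fibres lie over the points $(s:t)\in\bP^1$. The exceptional curves are exactly the curves $x=A(s,t)$, $y=B(s,t)$ contained in $X$, where $A$ and $B$ are forms of degree 2 and 3, see \cite[Theorem 1.2]{VA}. Smoothness of $X$ along $x=y=0$ means:
\begin{equation}\label{eq:smooth}
\text{every common zero of $f_4$ and $f_6$ is a simple zero of $f_6$.}
\end{equation}

Since a short Weierstrass equation is unique up to scaling, every automorphism can be written uniquely as $(s,t,x,y)\mapsto(\gamma(s,t),x,y)$, where $\gamma\in\GL_2(k)$ leaves $f_4$ and $f_6$ invariant. It preserves the curve $x=A$, $y=B$ if and only if $A$ and $B$ are invariant under $\gamma$. If $\gamma v=\mu v$ for a nonzero vector $v$, then $\gamma$ acts on the fibre $C$ over $[v]$ by $(x,y)\mapsto(\mu^{-2}x,\mu^{-3}y)$. So $I_C$ is the stabilizer of the vector $v$.

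\begin{lem}\label{lem:mirror}
Let $C$ be a mirror. In suitable coordinates, $C$ is the fibre $t=0$ and one of the following holds.
\begin{enumerate}
\item \emph{(Tame mirror.)} The group $I_C$ is generated by $(s,t)\mapsto(s,\zeta t)$ for a root of unity $\zeta$ of order $n\geq2$. We have $f_4,f_6\in k[s,t^n]$, and $C$ is smooth.
\item \emph{(Wild mirror.)} We have $p=5$, the group $I_C$ is a $5$-group, and
\[f_4=at^4,\qquad f_6=bt^6+ct(s^5-st^4)\quad\text{with }c\neq0.\]
\end{enumerate}
\end{lem}

\begin{proof}
In suitable coordinates, a given nontrivial element of the finite group $I_C$ is either a reflection $(s,t)\mapsto(s,\zeta t)$ or, if $p>0$, the transvection $(s,t)\mapsto(s+t,t)$.

In the first case, the $t$-derivative of \eqref{eq:W} vanishes along $C$. So a singular point of $C$ would be singular on $X$, and $C$ is smooth. In the second case, $f_4$ and $f_6$ lie in $k[t,s^p-st^{p-1}]$. By \eqref{eq:smooth}, this forces $p=5$ and the equations in (2), and then $C$ is cuspidal.

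Hence $I_C$ cannot contain elements of both kinds. If it contains no transvection, the determinant embeds it in $k^\times$, and we are in case (1). Otherwise we are in case (2).
\end{proof}

\section{Counting generalized Eckardt points}\label{sec:count}

\subsection{Proof structure}\label{sec:plan}

The roots of the exceptional curves through a point form a union of finite and affine Dynkin diagrams. In \S\ref{sec:diagrams}, we list the diagrams with at least ten vertices. Each of them contains several cycles, and we show that a suitable simultaneous rotation of these cycles preserves $\theta_C$. By Lemma \ref{lem:torelli}, every generalized Eckardt point then lies on a mirror.

For $p=2,3$, the resulting group is so large that only one fibre can contain such points, and the count becomes a computation in $\Lambda$ (\S\ref{sec:23}). In the other characteristics, we first count the points on a single mirror (\S\ref{sec:one}), and then sum over all mirrors (\S\ref{sec:all}).

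\subsection{Diagrams of concurrent curves}\label{sec:diagrams}

Fix a fibre $C$ and write $\theta=\theta_C$. Let $P\neq O$ be a smooth point of $C$, of order $d\leq\infty$. By Lemma \ref{lem:theta}, the exceptional curves through $P$ correspond to the set
\[R_P=\{r\text{ a root}\mid\theta(r)=P\}.\]

\begin{lem}\label{lem:dynkin}
The set $R_P$ is an orthogonal union of finite and affine Dynkin diagrams of type ADE. Every affine component has Coxeter number $d$, and every finite component has Coxeter number less than $d$.
\end{lem}

\begin{proof}
If $r,r'\in R_P$ had $\langle r,r'\rangle=1$, then $r-r'$ would be a root in $\ker\theta$. So distinct elements have non-positive product, and the Gram matrix of $R_P$ is a positive semidefinite symmetric generalized Cartan matrix. This gives the first claim \cite[Chapter 4]{Kac}.

Consider a component with Coxeter number $h$, and delete an extending vertex if it is affine. What remains is a base of a root system with roots of all heights $1,\dots,h-1$. A root of height $j$ is mapped to $jP$, so $d\geq h$.

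If the component is affine, its roots satisfy a linear relation whose coefficients add up to $h$. Then $hP=0$, so $d=h$. If the component is finite and $d=h$, the negative of its highest root is mapped to $P$. This would be a further vertex of the same component, a contradiction.
\end{proof}

Let $L\subset\Lambda$ be the lattice spanned by $R_P$, and let $m$ be the number of affine components. Then
\begin{equation}\label{eq:size}
|R_P|=\operatorname{rk}L+m\leq8+m.
\end{equation}
Deleting an extending vertex from each affine component gives a basis of $L$. Let $\hgt\colon L\otimes\bQ\to\bQ$ be the linear form that equals 1 on this basis. Thus $\theta(v)=\hgt(v)P$ for $v\in L$.

\begin{lem}\label{lem:glue}
Suppose that $d<\infty$. Let $L\subset L'\subset\Lambda\cap(L\otimes\bQ)$ be a lattice on which $\hgt$ is integral. Assume that every nonzero class of $L'/L$ contains roots of all heights modulo $d$. Then $L'/L$ injects into $\Pic^0(C)/\langle P\rangle$, and $\theta(L')\cong\bZ/d\times L'/L$.
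\end{lem}

\begin{proof}
The formula $\psi(v)=\theta(v)-\hgt(v)P$ defines a homomorphism on $L'/L$. If a nonzero class were mapped to $-jP$, then a root of height $j$ modulo $d$ in this class would lie in $\ker\theta$. So $\psi$ is injective and its image meets $\langle P\rangle$ trivially.
\end{proof}

We now construct the automorphisms. Suppose that $d$ is prime and that all $m$ affine components have type $\tA_{d-1}$. We identify each of them with
\[\{\varepsilon_j-\varepsilon_{j+1}\mid j\in\bZ/d\}\subset A_{d-1}\subset\bZ^d.\]
The dual lattice $A_{d-1}^*$ is the orthogonal projection of $\bZ^d$. If $u$ is the projection of $(u_j)\in\bZ^d$, put $[u]=\sum u_j \bmod d$. This identifies $A_{d-1}^*/A_{d-1}$ with $\bF_d$, and
\begin{equation}\label{eq:pair}
\langle u,u'\rangle\equiv-[u][u']/d\pmod{\bZ}.
\end{equation}
Let $L_0\cong A_{d-1}^m$ be the span of the affine components, let $M=\Lambda\cap(L_0\otimes\bQ)$, and put
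\[H=M/L_0\subset\bF_d^m.\]
The \emph{weight} of $c\in H$ is its number of nonzero coordinates. Let $\rho_i\in W$ act by $\varepsilon_j\mapsto\varepsilon_{j+1}$ on the $i$th affine component and trivially on its orthogonal complement. It is a product of reflections in roots of that component. For $c\in H$, put $w_c=\prod_i\rho_i^{c_i}$.

\begin{prop}\label{prop:rotation}
The map $c\mapsto w_c$ embeds $H$ in $I_C$, and $\dim H\geq(md-8)/2$. All weights in $H$ are divisible by $4$ if $d=2$, and by $3$ if $d=3$.
\end{prop}

\begin{proof}
The map is clearly an injective homomorphism to $W$. For $u$ in the dual lattice of the $i$th component, we have $u-\rho_iu=\sum_ju_j(\varepsilon_j-\varepsilon_{j+1})$. Hence $\theta(u-\rho_iu)=[u]P$. Also $[\rho_iu]=[u]$.

Let $v\in\Lambda$, with orthogonal projections $v_i\in A_{d-1}^*$ to the affine components. It follows that
\[\theta(v-w_cv)=\Big(\sum_ic_i[v_i]\Big)P.\]
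The class $c$ is represented by a vector of $\Lambda$, whose product with $v$ is an integer. By \eqref{eq:pair}, this says that $\sum c_i[v_i]=0$ in $\bF_d$. So $\theta\circ w_c=\theta$, and $w_c\in I_C$ by Lemma \ref{lem:torelli}.

The discriminant group of $M$ is $H^\perp/H\cong\bF_d^{m-2\dim H}$. Since $M$ is primitive in a unimodular lattice, this is also the discriminant group of $M^\perp$. It is therefore generated by $\operatorname{rk}M^\perp=8-m(d-1)$ elements, which gives the bound on $\dim H$.

Finally, a class of weight $j$ has norm $j/2$ modulo 2 if $d=2$, and $2j/3$ modulo 2 if $d=3$. The last claim follows because $\Lambda$ is even.
\end{proof}

\begin{prop}\label{prop:list}
If $|R_P|\geq10$, then $R_P$ appears in the following table.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$d$ & $R_P$ & $|R_P|$ & subgroup of $I_C$ & restriction\\
\midrule
$2$ & $5\tA_1$ & $10$ & $\bZ/2$ & \\
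$3$ & $3\tA_2+A_1$ & $10$ & $\bZ/3$ & \\
$5$ & $2\tA_4$ & $10$ & $\bZ/5$ & \\
$3$ & $4\tA_2$ & $12$ & $(\bZ/3)^2$ & $p=3$\\
$2$ & $m\tA_1$, $6\leq m\leq8$ & $2m$ & $(\bZ/2)^{m-4}$ & $p=2$\\
\bottomrule
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
By \eqref{eq:size}, there are at least two affine components. They all have Coxeter number $d$, and their ranks add up to at most 8. So either $d\leq5$ and they have type $\tA_{d-1}$, or $d=6$ and $R_P=2\tD_4$. Note that $\det L=[\Lambda:L]^2$ whenever $L$ has rank 8.

If $d=2$, there are no finite components by Lemma \ref{lem:dynkin}. If $d=5$, then $R_P=2\tA_4$.

If $d=3$, then $R_P=m\tA_2+nA_1$ with $3m+n\geq10$ and $2m+n\leq8$. So either $(m,n)=(3,1)$ or $L$ has rank 8. In the latter case, $H$ is the 3-part of $\Lambda/L$ and has order $3^{m/2}$. Then $m$ is even, and $m\geq3$ because weights are divisible by 3. Thus $R_P=4\tA_2$.

We now exclude $d=4$ and $d=6$. If $d=4$, the finite part has rank two. It is not $A_2$, since $48$ is not a square, so $R_P=2\tA_3+2A_1$. Then $\Lambda/L$ is a subgroup of order 8 of $(\bZ/4)^2\times(\bZ/2)^2$, so it has at least three elements of order two. The only elements of order two with even norm are
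\[(2,2,0,0),\qquad(2,0,1,1),\qquad(0,2,1,1).\]
Let $L'/L$ be the group that they generate. If $d=6$, put $L'=\Lambda$. Here every nonzero class of $L'/L$ is nonzero in both factors $D_4^*/D_4$, because its norm is even.

In both cases $L'/L\cong(\bZ/2)^2$. Writing $A_3=D_3$, the affine components have type $\tD_n$ with $d=2n-2$. A class of order two in $D_n^*/D_n$ contains $2n$ vectors of norm one, and their heights are $0,0,\pm1,\dots,\pm(n-1)$. (For $n=4$, this holds for all three classes by triality.) Every nonzero class of $L'/L$ contains roots $v_1+v_2$, where $v_1$ runs through such a set of $2n$ vectors. The fixed vector $v_2$ is either a vector of norm one for the other affine component, or half the sum of the two isolated roots. In either case its height is an integer. So Lemma \ref{lem:glue} applies, and $\Pic^0(C)$ contains $\bZ/d\times(\bZ/2)^2$. As $d\in\{4,6\}$, this contradicts \eqref{eq:torsion}.

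The fourth column follows from Proposition \ref{prop:rotation}, and the fifth from Lemma \ref{lem:aut}(1).
\end{proof}

\subsection{Characteristics 2 and 3}\label{sec:23}

Let $N(C)$ denote the number of generalized Eckardt points on a fibre $C$.

\begin{prop}\label{prop:23}
Let $p\in\{2,3\}$ and suppose that $N(C)>0$. Then $C$ is cuspidal, and it is the only cuspidal fibre. Moreover, $N(C)\in\{1,15\}$ if $p=2$, and $N(C)=2$ if $p=3$.
\end{prop}

\begin{proof}
Let $P\in C$ be a generalized Eckardt point.

First let $p=3$, so that $R_P=4\tA_2$. The group $H=\Lambda/L$ has order 9, and its nonzero elements have weight 3. A nonzero class of $A_2^*/A_2$ has three vectors of norm $2/3$, with heights $-1,0,1$. Hence $\hgt$ is integral on $\Lambda$, and each nonzero class of $\Lambda/L$ contains 27 roots, nine of each height modulo 3. By Lemma \ref{lem:glue}, we have $\theta(\Lambda)\cong(\bZ/3)^3$, so $C$ is cuspidal by \eqref{eq:torsion}. The same lemma shows that each point of $\theta(\Lambda)\setminus\langle P\rangle$ lies on exactly nine exceptional curves. So the generalized Eckardt points on $C$ are $P$ and $-P$.

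Now let $p=2$, so that $R_P=\{\pm r_1,\dots,\pm r_8\}$ with orthogonal roots $r_i$. For $v\in\Lambda$ we have $2v=\sum\langle v,r_i\rangle r_i$. The sum of the coefficients is even, because the sum of their squares is $2\langle v,v\rangle$. Hence $\theta$ factors through $V=\Lambda/2\Lambda$.

Recall that $q(v)=\langle v,v\rangle/2 \bmod 2$ makes $V$ a sum of four hyperbolic planes, and that the 120 vectors with $q=1$ correspond bijectively to the pairs $\pm r$ of roots. So $q$ vanishes on the kernel $U\subset V$ of $\theta$, and $\dim U\leq4$. In particular, $C$ is cuspidal by \eqref{eq:torsion}. The coset of $U$ lying over $P$ has at least eight elements, so $\dim U\geq3$.
\begin{itemize}
\item If $\dim U=4$, the 240 exceptional curves meet $C$ in at most 15 points. Each point lies on at most 16 of them, so $N(C)=15$.
\item If $\dim U=3$, a coset $v+U$ gives a generalized Eckardt point if and only if $q$ equals 1 on all of it. This means that $v\in U^\perp$ and $q(v)=1$. The hyperbolic plane $U^\perp/U$ has exactly one vector with $q=1$, so $N(C)=1$.
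\end{itemize}

It remains to exclude a second cuspidal fibre. If $c\in H$ is nonzero and has a zero coordinate, then $w_c$ fixes a root. By Lemma \ref{lem:aut}(2), it acts nontrivially on the pencil $\bP^1$. For $p=3$, this applies to all nonzero elements of $H$. For $p=2$, we have $|H|=16$, and it applies to all nonzero elements except $(1,\dots,1)$. So the image of $H$ in $\PGL_2(k)$ is a $p$-group of order at least 8 that fixes the point of $C$. It acts by translations, hence freely, on the complement of this point. A second cuspidal fibre would therefore give at least eight of them, contradicting Lemma \ref{lem:aut}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1) and (2)]
By Proposition \ref{prop:23}, only the listed values are possible, and $N(X)=N(C)$ for any cuspidal fibre $C$. To realize these values, apply Lemma \ref{lem:torelli}(2) to a cuspidal cubic. Its group $(k,+)$ contains every finite elementary abelian $p$-group.

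An embedding of $E_8/pE_8$ gives $N(X)=0$. For $p=2$, an embedding of $V/U$ with $q|_U=0$ gives $N(X)=1$ if $\dim U=3$, and $N(X)=15$ if $\dim U=4$, by the count above. For $p=3$, choose a sublattice $L\cong A_2^4$ of $E_8$ with a basis of simple roots, and use
\[E_8\to\bZ/3\times E_8/L\cong(\bZ/3)^3,\qquad v\mapsto(\hgt(v),v+L).\]
This map kills no root and sends twelve roots to $(1,0)$.
\end{proof}

\subsection{Points on a single mirror}\label{sec:one}

From now on $p\neq2,3$, and we use the notation of \S\ref{sec:eq}. By Proposition \ref{prop:list}, a generalized Eckardt point on $C$ has order $d\in\{2,3,5\}$, and $d$ divides $|I_C|$. If $d=2$ or $3$, a nontrivial element $w_c$ fixes a root of $R_P$. Indeed, for $d=2$ it acts on only four of the five components, and for $d=3$ it fixes the isolated root.

We use the following facts from Carter's classification \cite{Carter}. The elements of order 3 in $W$ have type $A_2$, $2A_2$, $3A_2$ or $4A_2$, and fix 72, 12, 6 or 0 roots, respectively. An element of order 5 either has type $A_4$ and fixes 20 roots, or has type $2A_4$ and characteristic polynomial $\Phi_5^2$.

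\begin{lem}\label{lem:five}
If $5$ divides $|I_C|$, then $N(C)=24$, and these points have order $5$.
\end{lem}

\begin{proof}
Let $w\in I_C$ have order 5. There is a linear form $l$ such that all $w$-invariant forms of degree at most 4 are multiples of powers of $l$: in Lemma \ref{lem:mirror}, take $l=s$ in the tame case and $l=t$ in the wild case. If $w$ preserved an exceptional curve $x=A$, $y=B$, then $f_4\in kl^4$ and $f_6=B^2-A^3-f_4A\in kl^6$, contradicting \eqref{eq:smooth}.

So $w$ has characteristic polynomial $\Phi_5^2$, and $\Lambda/(1-w)\Lambda\cong(\bZ/5)^2$. Since $\theta_C$ factors through this group, the 240 exceptional curves meet $C$ in at most 24 points. No point lies on more than ten of them. Hence there are exactly 24 such points, and each lies on ten curves.
\end{proof}

\begin{lem}\label{lem:two}
Suppose that $I_C$ contains $w\colon(s,t)\mapsto(s,-t)$. A point $P\in C$ of order $2$ is a generalized Eckardt point if and only if it lies on a $w$-invariant exceptional curve.

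If $f_4=0$ and $f_6=b_0s^6+b_1s^4t^2+b_2s^2t^4+b_3t^6$, this holds for all three points of order $2$ when
\begin{equation}\label{eq:two}
b_1^3=27b_0^2b_3,
\end{equation}
and for none of them otherwise.
\end{lem}

\begin{proof}
The group $I_C$ is cyclic, so $w$ is its only involution. Thus the condition is necessary by the remark at the beginning of this subsection.

For the converse, write $X$ as $y^2=F(x,t^2,s^2)$ with a cubic form $F(x,u,v)$. The plane curve $F=0$ is smooth, because a singular point would lift to a singular point of $X$. The line $u=0$ meets it in three distinct points, since $C$ is smooth.

Let $P=(x_0,0)$ in the chart $s=1$. Projection of the cubic from $(x_0:0:1)$ is a double cover of $\bP^1$ with four branch points, and the line $u=0$ is not among them. So there are four lines $x=x_0v+x_1u$ on which $F$ restricts to $u\,l(u,v)^2$ for a nonzero linear form $l$. They give eight exceptional curves
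\[x=x_0s^2+x_1t^2,\qquad y=\pm t\,l(t^2,s^2)\]
through $P$, none of which is invariant.

An invariant curve through $P$ has the form $x=x_0s^2+x_1t^2$, $y=y_1st^2$, where
\begin{equation}\label{eq:tangent}
F(x_0v+x_1u,u,v)=y_1^2u^2v.
\end{equation}
Here $y_1\neq0$, as $F$ is irreducible. So invariant curves through $P$ come in pairs $\pm y_1$, and one such pair brings the total to ten.

For $f_4=0$ we have $b_0\neq0$, and \eqref{eq:tangent} can be solved for $y_1$ exactly when
\[x_0^3+b_0=0,\qquad 3x_0^2x_1+b_1=0,\qquad x_1^3+b_3=0.\]
For each of the three roots $x_0$ of the first equation, eliminating $x_1$ gives \eqref{eq:two}.
\end{proof}

\begin{lem}\label{lem:three}
Suppose that $I_C$ contains $w\colon(s,t)\mapsto(s,\zeta_3t)$. A point $P\in C$ of order $3$ is a generalized Eckardt point if and only if it lies on a $w$-invariant exceptional curve. There are at most six such points.

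If $f_4=0$ and $f_6=b_0s^6+b_1s^3t^3+b_2t^6$, there are six of them when
\begin{equation}\label{eq:three}
b_1^2=-12b_0b_2,
\end{equation}
and none otherwise.
\end{lem}

\begin{proof}
Necessity follows as in the previous lemma. In general we have $f_4=a_0s^4+a_1st^3$ and $f_6=b_0s^6+b_1s^3t^3+b_2t^6$, with $b_2\neq0$ by \eqref{eq:smooth}. The invariant exceptional curves are $x=x_0s^2$, $y=y_0s^3+y_1t^3$, where
\begin{equation}\label{eq:inv3}
y_1^2=b_2,\qquad 2y_0y_1=a_1x_0+b_1,\qquad y_0^2=x_0^3+a_0x_0+b_0.
\end{equation}
This system has between two and six solutions. So $w$ has type $3A_2$, and there are exactly six invariant curves. Their roots form a system $A_2$ spanning the fixed space of $w$.

The orthogonal system $E_6$ has 72 roots. They split into 24 orbits $\{r,wr,w^2r\}$ with sum zero. Each orbit is a component $\tA_2$ of $R_Q$, where $Q=\theta_C(r)$ has order 3. Distinct components are orthogonal and $E_6$ has rank six, so at most three orbits belong to the same point. There are eight points of order 3, so each of them receives exactly three orbits. Thus every point of order 3 lies on nine non-invariant exceptional curves, and an invariant curve through it is a tenth.

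Now let $f_4=0$. Then $f_6$ is squarefree by \eqref{eq:smooth}. The invariant curves meet $C$ in the points $(x_0,y_0)$ with
\[y_0^2=\frac{b_1^2}{4b_2},\qquad x_0^3=\frac{b_1^2-4b_0b_2}{4b_2}\neq0.\]
The 3-division polynomial of $y^2=x^3+b_0$ is $3x(x^3+4b_0)$. So these points have order 3 if and only if \eqref{eq:three} holds, and in that case they are six distinct points.
\end{proof}

\subsection{Summing over the mirrors}\label{sec:all}

If $5\nmid n=|I_C|$, then $C$ contains at most three generalized Eckardt points of order 2, and only if $2\mid n$. It contains at most six of order 3, and only if $3\mid n$. In particular,
\begin{equation}\label{eq:local}
N(C)\leq3\,(|I_C|-1)\qquad\text{if }5\nmid|I_C|.
\end{equation}

\begin{prop}\label{prop:f4}
If $f_4\neq0$, then $N(X)\leq24$.
\end{prop}

\begin{proof}
Consider the Jacobian $J=\partial_sf_4\,\partial_tf_6-\partial_tf_4\,\partial_sf_6$, a form of degree 8. In the chart $s=1$, Euler's formula gives $J=4f_4f_6'-6f_4'f_6$. We first show that $J\neq0$.

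Let $\Delta=4f_4^3+27f_6^2$. A zero of $\Delta$ with $f_4\neq0$ corresponds to a nodal fibre, and it is simple because $X$ is smooth. A zero with $f_4=0$ is exactly double by \eqref{eq:smooth}. Zeros of the second kind contribute at most 8 to $\deg\Delta=12$, so there is a zero of the first kind. It is a simple pole of $f_4^3/\Delta$. The derivative of this function is therefore nonzero, and it is a constant multiple of $f_4^2f_6J/\Delta^2$. Hence $J\neq0$.

At a tame mirror with $|I_C|=n$ we have $f_4,f_6\in k[s,t^n]$, so $J$ vanishes there to order at least $n-1$. If no $|I_C|$ is divisible by 5, then \eqref{eq:local} gives
\[N(X)\leq3\sum_C(|I_C|-1)\leq3\deg J=24.\]

Suppose now that $5$ divides $|I_C|$. By Lemma \ref{lem:five}, it is enough to show that $C$ is the only mirror.

If $p\neq5$, all mirrors are tame, and $f_4=as^4$, $f_6=bs^6+cst^5$. Then $J=20ac\,s^4t^4$. The only other candidate is the fibre $s=0$, which is singular and hence not a mirror.

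If $p=5$, the equations of Lemma \ref{lem:mirror}(2) give $J=4ac\,t^8$. So there is no tame mirror. A wild mirror lies over a zero of $f_4=at^4$, and hence equals $C$.
\end{proof}

It remains to treat the surfaces $y^2=x^3+f_6$, where $f_6$ is any squarefree sextic. Let $G\subset\PGL_2(k)$ be the stabilizer of its six zeros. Each $I_C$ injects into the stabilizer in $G$ of the corresponding point $[v]\in\bP^1$. If $f_6(v)\neq0$, the two groups are equal. Indeed, lift an element of the stabilizer to $\gamma\in\GL_2(k)$ with $\gamma v=v$. Then $f_6\circ\gamma$ is a multiple of $f_6$ with the same value at $v$, so it equals $f_6$.

The group $G$ is the reduced automorphism group of a curve of genus two, and these groups are known \cite[\S 8]{Igusa}.

\begin{theo}[Igusa]\label{theo:igusa}
Let $p\neq2,3$. Either $G$ is a subgroup of $(\bZ/2)^2$, or, in suitable coordinates, we are in one of the following cases.
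\begin{center}
\begin{tabular}{ccc}
\toprule
$G$ & $f_6$ & restriction\\
\midrule
$\bZ/5$ & $s^6+st^5$ & $p\neq5$\\
$\PGL_2(\bF_5)$ & $st(s^4-t^4)$ & $p=5$\\
$S_4$ & $st(s^4+t^4)$ & $p\neq5$\\
$S_3$ & $s^6+cs^3t^3+t^6$ & \\
$S_3\times\bZ/2$ & $s^6+t^6$ & $p\neq5$\\
\bottomrule
\end{tabular}
\end{center}
\end{theo}

The sextics $st(s^4\pm t^4)$ differ by a scaling of the variables, so both define $X_{\rm oct}$.

We need one calculation. Let $f_6=s^6+cs^3t^3+t^6$, where $c\neq\pm2$. By \eqref{eq:three}, the mirrors $s=0$ and $t=0$ contain generalized Eckardt points of order 3 if and only if
\begin{equation}\label{eq:c3}
c^2=-12.
\end{equation}
The fibre $s=t$ is a mirror for the involution exchanging $s$ and $t$. Substituting $(s+t,s-t)$ for $(s,t)$ brings $f_6$ into the form of Lemma \ref{lem:two}, with
\begin{equation}\label{eq:coeff}
(b_0,b_1,b_2,b_3)=(2+c,\ 30-3c,\ 30+3c,\ 2-c).
\end{equation}
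Condition \eqref{eq:two} reads $(10-c)^3=(2+c)^2(2-c)$, and the difference of the two sides is $16(2c^2-19c+62)$. Changing the sign of $t$ changes the sign of $c$. So the mirror $s=\pm t$ contains generalized Eckardt points of order 2 if and only if
\begin{equation}\label{eq:c2}
2c^2\mp19c+62=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}(3) and (4)]
By Proposition \ref{prop:f4}, we may assume that $f_4=0$. We go through the cases of Theorem \ref{theo:igusa}.

\emph{Case $G\subset(\bZ/2)^2$.} At most six points of $\bP^1$ have a nontrivial stabilizer, so $N(X)\leq18$.

\emph{Case $G=\bZ/5$.} The group $G$ fixes two points, and the fibre over one of them is singular. The other fibre is the only mirror, so $N(X)=24$ by Lemma \ref{lem:five}. This proves (4).

\emph{Case $G=\PGL_2(\bF_5)$.} The form $st(s^4-t^4)$ is invariant under $\mathrm{SL}_2(\bF_5)$. So the six fibres over $\bP^1(\bF_5)$ are wild mirrors, and each contributes 24 points. The other points with a nontrivial stabilizer are those of $\bP^1(\bF_{25})\setminus\bP^1(\bF_5)$, and their stabilizers are cyclic of order 6. In coordinates adapted to such a mirror, $f_6=bs^6+b't^6$ with $bb'\neq0$. Both \eqref{eq:two} and \eqref{eq:three} fail, so $N(X)=144$.

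\emph{Case $G=S_4$.} The points with a nontrivial stabilizer form three orbits, of sizes 6, 8 and 12. The first consists of the zeros of $f_6$, whose fibres are singular and hence not mirrors. So there are eight mirrors with $|I_C|=3$ and twelve with $|I_C|=2$.

Substituting $(s+t,s-t)$ in $st(s^4+t^4)$ gives
\[2\,(s^6+5s^4t^2-5s^2t^4-t^6).\]
So for the twelve mirrors, \eqref{eq:two} reads $125=-27$. As $152=8\cdot19$, this holds exactly when $p=19$.

In coordinates adapted to one of the eight mirrors, $f_6=s^6+cs^3t^3+t^6$. The fibre $s=t$ is then one of the twelve mirrors. The ratio $b_1b_2/(b_0b_3)$ in Lemma \ref{lem:two} is unchanged by scaling $s$ and $t$, and we have just seen that it equals 25. By \eqref{eq:coeff}, we get $900-9c^2=25(4-c^2)$, that is, $c^2=-50$. So \eqref{eq:c3} reads $38=0$, which again holds exactly when $p=19$.

Altogether, $N(X)=12\cdot3+8\cdot6=84$ if $p=19$, and $N(X)=0$ otherwise.

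\emph{Case $G=S_3$ or $S_3\times\bZ/2$.} Here $f_6=s^6+cs^3t^3+t^6$, with $c=0$ for the larger group. The mirrors are the eight fibres over $st(s^6-t^6)=0$. (For $c=0$, the remaining points with a nontrivial stabilizer are the zeros of $f_6$.) If $c^2\neq-12$, all generalized Eckardt points have order 2, so $N(X)\leq8\cdot3=24$.

If $c^2=-12$, then $G=S_3$. Also $p\neq19$, since otherwise $c^2=-50$ and we would be in the previous case. Condition \eqref{eq:c2} becomes $19(2\mp c)=0$, so it fails. Every mirror over $s^6=t^6$ is conjugate under $G$ to $s=t$ or $s=-t$. Hence only the mirrors $s=0$ and $t=0$ contribute, and $N(X)=12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first part is contained in Proposition \ref{prop:list}. Now let $p\neq2,3,5$, and choose coordinates in which the automorphism is $t\mapsto\zeta_dt$.

For $d=2$, take an invariant curve through $P$ as in \eqref{eq:tangent}. Replacing $x$ by $x+x_0s^2+x_1t^2$ and scaling $t$ gives the stated equation.

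For $d=3$, take an invariant curve through $P$ as in \eqref{eq:inv3}, and translate it to $x=y=0$. The equation becomes
\[y^2+(2y_0s^3+2y_1t^3)y=x^3+\alpha s^2x^2+(\beta s^4+\delta st^3)x\]
with $y_0y_1\neq0$. A substitution $y\mapsto y+\lambda sx$ makes $y=0$ the tangent line to $C$ at $P$. Since $P$ is a flex, this removes the terms $s^2x^2$ and $s^4x$. Scaling $t$ gives the stated equation.

For $d=5$, the equation follows from Lemma \ref{lem:mirror} and \eqref{eq:smooth}.

Conversely, a smooth surface in one of the three families has the automorphism $t\mapsto\zeta_dt$, and this is compatible with passing to the short Weierstrass form. For $d=2$, the invariant curve $x=0$, $y=st^2$ meets the fibre $t=0$ in a point of order 2. For $d=3$, the invariant curve $x=y=0$ meets it in a point of order 3. So Lemmas \ref{lem:five}, \ref{lem:two} and \ref{lem:three} provide a generalized Eckardt point of order $d$.

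Each family has smooth members. For $d=5$, see Theorem \ref{main1}(4). For $d=2,3$, take $f_4=0$ and $f_6=s^6+cs^3t^3+t^6$ with $c$ a solution of \eqref{eq:c2} or \eqref{eq:c3}. Such a solution is never $\pm2$.

Finally, the three equations have 5, 3 and 2 parameters. A given surface has finitely many automorphisms and exceptional curves. So it has only finitely many equations of each form, up to the scalings of $s$ and $t$ that preserve $s^2t^4$, $t^3$ or $st^5$, respectively. These scalings form a group of dimension one, which acts with finite stabilizers because $\Aut(X)$ is finite. Hence the families have 4, 2 and 1 moduli.
\end{proof}

\subsection{Open questions}

For $p\neq2,3$, we have not listed which values below 24 are taken by $N(X)$. Lemmas \ref{lem:two} and \ref{lem:three} reduce this to explicit conditions on the surfaces that have a mirror. Over a field that is not algebraically closed, one may also ask how many of the generalized Eckardt points can be rational. Theorem \ref{main1} gives an upper bound, but the Weil pairing shows that the 24 points of Lemma \ref{lem:five} cannot all be defined over $\bQ$.

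\end{document}
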